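\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\End{End}
\DeclareMathOperator\loc{loc}
\DeclareMathOperator\HE{HE}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{examp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
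\numberwithin{equation}{section}

\begin{document}
\title[Finite dimensionality of Hermitian-Einstein metrics]
{Finite dimensionality of Hermitian-Einstein metrics\\ on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves the analogue, for the Hermitian-Einstein equation, of Yau's conjecture on harmonic functions of polynomial growth. Take any holomorphic vector bundle of rank $r$ over a complete K\"ahler $n$-fold with nonnegative Ricci curvature. Its Hermitian-Einstein metrics with fixed determinant and polynomial growth of degree $d$ form a space of dimension at most $C(n,r)(1+d)^{n+1/2}$, and each of them is determined by its values at finitely many points. No stability, curvature or energy condition is imposed on the bundle. The second part classifies mutually bounded Hermitian-Einstein metrics on an arbitrary noncompact Hermitian manifold. Under nonnegative Ricci curvature they form a symmetric space of dimension at most $r^2-1$.
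\end{abstract}
\maketitle

\section{Introduction}

Let $(E,\ol\pa_E)$ be a holomorphic vector bundle of rank $r$ over a connected Hermitian manifold $(X,\omega)$ of complex dimension $n$. A Hermitian metric $H$ on $E$ is called Hermitian-Einstein ($\HE$ for short) if its Chern curvature satisfies
\begin{equation}\label{HE}
\Lambda F_H-\frac{\tr\Lambda F_H}{r}\id_E=0.
\end{equation}
On a compact K\"ahler manifold, the work of Narasimhan-Seshadri \cite{NS}, Donaldson \cite{Do85} and Uhlenbeck-Yau \cite{UY} describes the solutions completely. They exist exactly when $E$ is polystable, and those with a given determinant form one orbit of a finite dimensional group.

On a noncompact manifold one fixes a background metric $K$ and looks for solutions comparable to it. Existence theorems are due to Simpson \cite{Si}, Bando \cite{Ba}, Ni-Ren \cite{NR}, Mochizuki \cite{Mo} and Wu-Zhang \cite{WZ}, among others. Much less is known about how many solutions there are. Mochizuki \cite{Mo} and Wu-Zhang \cite{WZ} proved uniqueness theorems for analytically stable bundles on manifolds where bounded subharmonic functions are constant. He-Wu-Zhang \cite{HWZ} recently took up the problem on complete K\"ahler manifolds with nonnegative Ricci curvature. They proved uniqueness of the Chern connection for $K$ projectively flat and slowly growing $K^{-1}H$, and gave a criterion for two given solutions to share their connection. They also showed that uniqueness fails on $\C^2$, even among mutually bounded metrics.

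Moreover, the solutions of geometric interest are usually not mutually bounded. Metrics with different parabolic weights on a punctured Riemann surface \cite{MS} differ by powers of a local coordinate. By \cite{Do84}, every finite energy $SU(r)$ instanton on $\mathbb{R}^4$ comes from a $\HE$ metric of polynomial growth on the trivial bundle over $\C^2$. In these examples the moduli spaces are seen to be finite dimensional through curvature decay and a compactification of the base. The Laplace equation needs no such structure. Yau conjectured, and Colding-Minicozzi \cite{CM1,CM2} proved, that harmonic functions of a given polynomial growth form a finite dimensional space whenever the Ricci curvature is nonnegative. Li \cite{Li} extended this to linear spaces of sections of bundles.

Our first purpose is to prove the same for the nonlinear equation \eqref{HE}. From now on $X$ is noncompact. Fix $o\in X$ and put $\rho=1+\dist(o,\cdot)$ and $B_R=B(o,R)$. Given any smooth Hermitian metric $K$ on $E$, let $\cM$ be the set of $\HE$ metrics with $\det H=\det K$. For $d\geq0$ and $A\geq1$ we set
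\begin{equation}
\cM_{d,A}=\{H\in\cM:\ A^{-1}\rho^{-d}K\leq H\leq A\rho^dK\},\qquad \cM_d=\bigcup_{A\geq1}\cM_{d,A}.
\end{equation}
These spaces carry the $C^\infty_{\loc}$ topology. Hausdorff and box dimensions are measured with the $C^k$ norm on a fixed ball, and our bounds hold for every $k$ and every ball.

\begin{theorem}\label{thm1}
Let $(X,\omega)$ be a complete noncompact K\"ahler manifold with nonnegative Ricci curvature and $(E,\ol\pa_E,K)$ be any Hermitian holomorphic vector bundle on $X$. There is a constant $C$ depending only on $n$ and $r$ such that the following hold for all $d\geq0$, with
\begin{equation}\label{D}
D=C(1+d)^{n+\frac12-\frac1{2n}}.
\end{equation}
\begin{enumerate}
\item Each $\cM_{d,A}$ is compact and has upper box dimension at most $D$. The Hausdorff and covering dimensions of $\cM_d$ are at most $D$.
\item Let $m>2D$ be an integer. For almost every $(x_1,\dots,x_m)\in X^m$, any two metrics in $\cM_d$ which agree at $x_1,\dots,x_m$ are equal.
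\end{enumerate}
\end{theorem}

Nothing is assumed about the curvature of $K$ or of the solutions, and the energy may be infinite. The constant does not depend on the bundle. The theorem makes no assertion of existence.

On $\C^n$ the dimension of $\cM_d$ can be of order at least $d^n$, and any growth bound faster than polynomial allows an infinite dimensional family (Example \ref{example}). So the exponent in \eqref{D} is optimal for $n=1$ and within $\frac12$ of optimal in general. We do not know whether it can be lowered to $n$. For $n\geq2$ it is smaller than the exponent $2n-1$ of the linearized equation, whose solutions at a flat metric on $\C^n$ are matrices of harmonic polynomials. The gain comes from the next result, whose exponent is optimal in every dimension.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $N_{d,A}(R)$ be the least $N\geq1$ such that $\cM_{d,A}$ is a union of $N$ subsets, in each of which any two metrics satisfy $H_1\leq2H_2$ on $B_R$. Then
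\begin{equation}
\limsup_{R\to\infty}\frac{\log N_{d,A}(R)}{\log R}\leq C(n,r)(1+d)^{n+1}.
\end{equation}
\end{theorem}

A linear counterpart of this gain is the recent bound $C(n)(1+d)^n$ of H. Wang \cite{Wa} for the dimension of the space of holomorphic functions of growth $d$, under the same curvature hypothesis. We use the curvature only through the following properties.

\begin{assumption}\label{assumption}
The manifold $X$ is complete, $d\omega^{n-1}=0$, and there are constants $C_0$, $\nu\geq2$ and $\kappa>1$ such that for every ball $B=B(x,t)$,
\begin{gather}
\vol B(x,\lambda t)\leq C_0\lambda^\nu\vol B\quad\text{for }\lambda\geq1,\label{doubling}\\
\Big(\fint_B|u|^{2\kappa}\Big)^{1/\kappa}\leq C_0\fint_B(t^2|\nabla u|^2+u^2)\quad\text{for }u\in C_c^\infty(B).\label{sobolev}
\end{gather}
\end{assumption}

\begin{theorem}\label{thm3}
Under Assumption \ref{assumption}, Theorems \ref{thm1} and \ref{thm2} hold with the exponents $\frac{\nu+1}2-\frac1\nu$ and $\frac\nu2+1$ respectively, and with $C$ depending only on $r,C_0,\nu,\kappa$.
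\end{theorem}

Assumption \ref{assumption} holds with $\nu=2n$ under nonnegative Ricci curvature and on $\C^k\times M$ for $M$ compact K\"ahler \cite{SC}. By \cite{MiS}, it also holds with $\nu=2n$ on every connected smooth affine variety with the induced Euclidean metric.

The linear proofs compare orthonormal bases at different radii, which has no meaning for $\cM_d$. We count coverings instead, as in the squeezing method for attractors \cite{La}. The difficulty is that two solutions are very far apart at large radii, in a bundle whose curvature is uncontrolled. The key observation is that Donaldson's distance between two metrics, besides being subharmonic, is at each point a kernel of rank at most $2r^2+1$. This gives a compactness statement which is uniform in the bundle and in the size of the family (Lemma \ref{key}).

Our second purpose is to determine $\cM_0$ exactly, with no hypothesis on $X$. If $\cM_0$ is nonempty, we may take $K$ itself to be $\HE$. Let $\cA$ be the space of bounded endomorphisms $f$ of $E$ that are harmonic, meaning $\Lambda\pa_K\ol\pa_Ef=0$. Let $\cH\subset\cA$ be the real subspace of trace-free self-adjoint elements. Fix an exhaustion of $X$ by smooth relatively compact domains $\Omega_j$, and let $P_jf$ be the harmonic extension of $f|_{\pa\Omega_j}$.

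\begin{theorem}\label{thm4}
Let $X$ be any connected noncompact Hermitian manifold and $K$ be a $\HE$ metric.
\begin{enumerate}
\item The map $H\mapsto\lim_jP_j\log(K^{-1}H)$ is a bijection from $\cM_0$ onto $\cH$. The product $f\cdot g=\lim_jP_j(fg)$ makes $\cA$ a von Neumann algebra.
\item Suppose that bounded solutions of $\Lambda\pa\ol\pa u=0$ on $X$ are constant. Then $\cA\cong\bigoplus_iM_{m_i}(\C)$, with $\sum_im_ir_i=r$ for some positive integers $r_i$. With the distance $\sup_X|\log(H_1^{-1}H_2)|_{H_1}$, the space $\cM_0$ is isometric to the symmetric space
\[
\Big\{(a_i)\in\prod_iGL_{m_i}(\C)/U(m_i):\ \prod_i(\det a_i)^{r_i}=1\Big\}.
\]
Here $a_i$ is a positive Hermitian matrix and the metric of the $i$-th factor is multiplied by $r_i$. In particular $\dim\cM_0=\sum_im_i^2-1\leq r^2-1$.
\end{enumerate}
\end{theorem}

Part (2) applies to complete K\"ahler manifolds with nonnegative Ricci curvature, by Yau's Liouville theorem \cite{Ya}. The product in (1) is that of Choi-Effros \cite{CE}, which also defines noncommutative Poisson boundaries \cite{Iz}. A related Fatou theorem for bounded harmonic maps was proved by Benoist-Hulin \cite{BH}. Theorem \ref{thm4} reduces the uniqueness problem of \cite{Mo,WZ,HWZ} to a linear one.

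\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm4}, $\cM_0=\{K\}$ if and only if $\cH=0$. All metrics in $\cM_0$ have the same Chern connection if and only if every element of $\cH$ is parallel. If $K$ is the metric of a finite energy $SU(r)$ instanton on $\C^2$, then $\cM_0\cong SL_r(\C)/SU(r)$, and the Chern connection fails to be unique unless $K$ is flat.
\end{corollary}

\textbf{Organization of this paper.} Section 2 collects the facts we need about solutions of \eqref{HE} and about the base manifold. Section 3 proves Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}. Section 4 proves Theorem \ref{thm4} and Corollary \ref{cor}.

\section{Preliminaries}

We write $L=\sqrt{-1}\Lambda\pa\ol\pa$ on functions and call $u$ subharmonic if $Lu\geq0$. When $d\omega^{n-1}=0$, the operator $2L$ is the Riemannian Laplacian $\Delta$.

Let $H_1,H_2\in\cM$ and $h=H_1^{-1}H_2$. Let $\nabla$ be the Chern connection of $H_1$ and put $\cL=\sqrt{-1}\Lambda\pa_{H_1}\ol\pa_E$ on $\End(E)$. Since $\Lambda F_{H_1}$ is central, $\cL$ commutes with taking adjoints. The determinants agree, so $\Lambda F_{H_2}=\Lambda F_{H_1}$. Hence $F_{H_2}=F_{H_1}+\ol\pa_E(h^{-1}\pa_{H_1}h)$ gives, in a unitary frame of $T^{1,0}X$,
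\begin{equation}\label{matrix}
\cL h=\sum_k(\nabla_kh)^*h^{-1}\nabla_kh\geq0,\qquad
\cL h^{-1}=\sum_kh^{-1}(\nabla_kh)h^{-1}(\nabla_kh)^*h^{-1}\geq0.
\end{equation}
Following Donaldson \cite{Do85}, we set
\begin{equation}
T(H_1,H_2)=\tr h+\tr h^{-1},\qquad \sigma(H_1,H_2)=T(H_1,H_2)-2r.
\end{equation}
Thus $\sigma=\sum(\lambda-1)^2/\lambda$, summed over the eigenvalues of $h$. For metrics uniformly equivalent to $K$, this is comparable to $|H_1-H_2|_K^2$.

\begin{lemma}\label{kernel}
For $H_1,H_2\in\cM$, the functions $\sigma$, $\log T$ and $|\log h|^2_{H_1}$ are subharmonic. For each $x\in X$, the matrices $(T(H_1,H_2)(x))$ and $(\sigma(H_1,H_2)(x))$, indexed by $\cM\times\cM$, have rank at most $2r^2+1$.
\end{lemma}
\begin{proof}
The first assertion is well known. By \eqref{matrix} and the Cauchy-Schwarz inequality,
\[
L\tr h=\sum_k|h^{-1/2}\nabla_kh|^2\geq\frac{|\pa\tr h|^2}{\tr h}.
\]
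So $\tr h$ and $\log\tr h$ are subharmonic, and by symmetry so are $\tr h^{-1}$ and $\log\tr h^{-1}$. A sum of functions with subharmonic logarithm has the same property. For $|\log h|^2$, see the identity in \cite[Section 2]{WZ}.

In a basis of $E_x$, we have $T=\tr(H_1^{-1}H_2)+\tr(H_1H_2^{-1})$. This is a sum of $2r^2$ products of a function of $H_1$ with a function of $H_2$, which proves the second assertion.
\end{proof}

\begin{lemma}\label{elliptic}
Let $\cF$ be a family of $\HE$ metrics with determinant $\det K$ on a connected open set $W\subset X$, locally uniformly equivalent to $K$.
\begin{enumerate}
\item $\cF$ is precompact in $C^\infty_{\loc}(W)$.
\item For $U\Subset V\Subset W$ and any $k$, there is $C$ such that $\|H_1-H_2\|_{C^k(U)}\leq C\|H_1-H_2\|_{C^0(V)}$ for all $H_1,H_2\in\cF$.
\item If $H_1\neq H_2$ in $\cF$, then $H_1-H_2$ vanishes to finite order at every point.
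\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the standard interior estimate, see the proof of \cite[Theorem 1.2]{WZ}. In a holomorphic frame the equation has the form $LH=\Phi(x,H,dH)$ with $\Phi$ smooth. So $H_1-H_2$ solves a homogeneous linear system with scalar principal part $L$, whose coefficients are locally bounded in every $C^k$ by (1). Schauder estimates give (2), and Aronszajn's theorem \cite{Ar} gives (3).
\end{proof}

From here to the end of Section 3 we impose Assumption \ref{assumption}. Unless stated otherwise, constants depend only on $r,C_0,\nu,\kappa$. A set is $t$-separated if its points have mutual distances at least $t$. By \eqref{doubling},
\begin{equation}\label{net}
\text{a $t$-separated subset of $B_{3R}$ has at most $C(R/t)^\nu$ points, for }0<t\leq R.
\end{equation}
For a ball $B$ of radius $t$, let $\lambda B$ be the concentric ball of radius $\lambda t$, and let $\mu$ be the volume measure on $2B$ normalized to have mass one. Let $\cS(B)$ be the set of locally Lipschitz functions $u:4B\to[0,1]$ with $\Delta u\geq-t^{-2}u$ in the weak sense.

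\begin{lemma}\label{base}
There are constants $C_1,C_2\geq1$, and for each $\epsilon>0$ an integer $k(\epsilon)$, such that the following hold for all balls $B$ and all $R>0$.
\begin{enumerate}
\item $\sup_Bu^2\leq C_1\int u^2d\mu$ for all $u\in\cS(B)$.
\item $\cS(B)$ can be partitioned into at most $k(\epsilon)$ classes of diameter at most $\epsilon$ in $L^1(\mu)$.
\item There is a Lipschitz function $w:X\to[0,1]$ with $w\geq\frac12$ on $B_R$, $w=0$ outside $B_{3R}$, and $\Delta w\geq-C_2R^{-2}$ weakly on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{sobolev} by Moser iteration, see \cite{SC}.

For (2), the Sobolev inequality implies the heat kernel bound of \cite[Theorem 2.4.2]{Da}. Taking the trace of the heat kernel, the Dirichlet eigenvalues of $4B$ satisfy $1+t^2\lambda_k\geq ck^{1-1/\kappa}$. Let $0\leq\chi\leq1$ be a cut-off function equal to $1$ on $2B$ and to $0$ outside $3B$, with $|\nabla\chi|\leq t^{-1}$. For $u\in\cS(B)$,
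\[
\int|\nabla(\chi u)|^2=\int\langle\nabla u,\nabla(\chi^2u)\rangle+\int u^2|\nabla\chi|^2\leq2t^{-2}\vol(4B).
\]
Work in $L^2(4B)$ with normalized measure. Then $\chi u$ lies within $(2/t^2\lambda_{k+1})^{1/2}$ of the unit ball in the span of the first $k$ eigenfunctions. This distance tends to zero uniformly as $k\to\infty$, and (2) follows from \eqref{doubling}.

For (3), choose a smooth domain $\Omega$ with $\ol{B_{2R}}\subset\Omega\subset B_{3R}$. Solve $\Delta v=C_2R^{-2}v$ in $\Omega$ with $v=1$ on $\pa\Omega$, so that $0\leq v\leq1$. Let $\chi$ equal $1$ on $B_{3R/2}$ and $0$ outside $B_{2R}$, with $|\nabla\chi|\leq2/R$. Then
\[
C_2R^{-2}\int\chi^2v^2=\int\chi^2v\Delta v\leq\int v^2|\nabla\chi|^2\leq4R^{-2}\vol(B_{2R}).
\]
For $x\in B_R$, part (1) on $B(x,R/4)$ and \eqref{doubling} give $v(x)^2\leq C/C_2$. We fix $C_2$ so that this is at most $\frac14$. Let $w=1-v$ on $\Omega$ and $w=0$ elsewhere. Since $w\geq0$ vanishes on $\pa\Omega$, the extension by zero adds a nonnegative measure to $\Delta w$.
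\end{proof}

\section{Hermitian-Einstein metrics of polynomial growth}

We begin with the compactness statement on which everything rests. It involves scalar functions only.

\begin{lemma}\label{key}
There are constants $\eta>0$ and $N_0\in\mathbb{N}$ with the following property. Let $B$ be a ball, $\cF$ be a set, and $u_{\alpha\beta}\in\cS(B)$ for $\alpha,\beta\in\cF$. Suppose that $u_{\alpha\alpha}\leq\eta$ for all $\alpha$, and that the matrix $(u_{\alpha\beta}(x))$ has rank at most $2r^2+1$ for each $x\in4B$. Then $\cF$ can be partitioned into at most $N_0$ parts such that $u_{\alpha\beta}\leq\frac12$ on $B$ whenever $\alpha$ and $\beta$ lie in the same part.
\end{lemma}
\begin{proof}
Put $c=1/(8C_1)$. If $u\in\cS(B)$ and $\sup_Bu>\frac12$, then Lemma \ref{base}(1) gives $2c\leq\int u^2d\mu\leq c^2+\mu\{u\geq c\}$. Hence
\begin{equation}\label{large}
\mu\{u\geq c\}\geq c.
\end{equation}
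Set $\eta=c/2$, $p=2r^2+2$ and $m=\lceil2p/c\rceil$. Choose $\epsilon>0$ such that
\begin{equation}\label{epsilon}
p!\,m^2\epsilon/c<(c/2)^p,
\end{equation}
and fix the partition of $\cS(B)$ given by Lemma \ref{base}(2).

Call $\cG\subset\cF$ bad if it contains $\alpha,\beta$ with $\sup_Bu_{\alpha\beta}>\frac12$. Starting from $\cF$, we split every bad part $\cG$ as follows. We choose such a pair $(\alpha,\beta)$ and sort the elements $\gamma\in\cG$ according to the class of $u_{\alpha\gamma}$. This produces at most $k(\epsilon)$ new parts. We claim that no bad part is left after $m-1$ rounds, so that $N_0=k(\epsilon)^m$ works.

Otherwise there are bad parts $\cG_1\supset\dots\supset\cG_m$, each obtained by splitting the previous one, with chosen pairs $(\alpha_i,\beta_i)$. Consider the $m\times m$ matrix of functions
\[
G_{ij}=u_{\alpha_i\beta_j}-u_{\alpha_i\alpha_j}.
\]
Its entries lie in $[-1,1]$. Its columns are differences of columns of $(u_{\alpha\beta})$, restricted to the rows $\alpha_i$, so its rank is at most $p-1$ at every point. If $i<j$, then $\alpha_j$ and $\beta_j$ both lie in $\cG_{i+1}$, and therefore $\int|G_{ij}|d\mu\leq\epsilon$. On the diagonal, \eqref{large} and $u_{\alpha_i\alpha_i}\leq c/2$ give $\mu\{G_{ii}\geq c/2\}\geq c$.

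Let $Y\subset2B$ be the set where at least $p$ diagonal entries are at least $c/2$. Integrating the number of such entries gives $cm\leq p+m\mu(Y)$, so $\mu(Y)\geq c/2$. Since $\int\sum_{i<j}|G_{ij}|d\mu\leq m^2\epsilon/2$, there is $x\in Y$ with
\[
\sum_{i<j}|G_{ij}(x)|\leq m^2\epsilon/c.
\]
Take a principal $p\times p$ minor of $G(x)$ whose diagonal entries are all at least $c/2$. Every other term in its expansion contains an entry above the diagonal. By \eqref{epsilon} the minor is positive, which contradicts the bound on the rank.
\end{proof}

We apply Lemma \ref{key} in two ways. Below, an inequality for $\sigma$ or $T$ is said to hold for a family if it holds for every pair of its members. The first application is valid for families of any size.

\begin{proposition}\label{small}
Let $q\geq1$ be an integer and $R,\delta>0$. If $\sigma\leq\delta$ on $B_{4R}$ for a family $\cF\subset\cM$, then $\cF$ can be partitioned into at most $\exp(Cq^\nu)$ parts, for each of which $\sigma\leq2^{-q}\delta$ on $B_R$.
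\end{proposition}
\begin{proof}
Put $t=R/(4q)$ and $R_l=2R-4lt$ for $0\leq l\leq q$. For $l\geq1$, let $Z_l$ be a maximal $t$-separated subset of the sphere $\{\dist(o,\cdot)=R_l\}$. The union of the $Z_l$ is $t$-separated, so $\sum_l\#Z_l\leq Cq^\nu$ by \eqref{net}.

Suppose that $\sigma\leq2^{1-l}\delta$ on $B_{R_{l-1}}$ for a part $\cG$. For $z\in Z_l$ we have $B(z,4t)\subset B_{R_{l-1}}$. By Lemma \ref{kernel}, we may apply Lemma \ref{key} on $B(z,t)$ to the functions $2^{l-1}\delta^{-1}\sigma(H_1,H_2)$, with $H_1,H_2\in\cG$. The common refinement of these partitions has at most $N_0^{\#Z_l}$ parts. For each of them $\sigma\leq2^{-l}\delta$ on the sphere of radius $R_l$, and hence on $B_{R_l}$ by the maximum principle. Induction on $l$ finishes the proof.
\end{proof}

When the metrics are far apart we can use that $\log T$ is subharmonic. This allows us to work with balls of radius about $R/\sqrt q$ in place of $R/q$. Put $M_0=\log(2r/\eta)$.

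\begin{proposition}\label{big}
Let $q\geq1$ be an integer, $R>0$ and $M\geq M_0+2q$. If $\log T\leq M$ on $B_{4R}$ for a family $\cF\subset\cM$, then $\cF$ can be partitioned into at most $\exp(Cq^{\nu/2+1})$ parts, for each of which $\log T\leq M-q$ on $B_R$.
\end{proposition}
\begin{proof}
With $w$ as in Lemma \ref{base}(3), define the barriers
\[
b_l=M-2q\max\Big\{w-1+\frac l{4q},\,0\Big\},\qquad0\leq l\leq4q.
\]
Then $b_0=M$, and $b_{4q}\leq M-q$ on $B_R$. Each $b_l$ equals $M$ outside $B_{3R}$, and
\[
b_l\geq M_0,\qquad b_l-\tfrac12\leq b_{l+1}\leq b_l,\qquad\Delta b_l\leq2qC_2R^{-2}.
\]
The last inequality holds weakly, because the maximum of two subsolutions is a subsolution. Put $t=R/(4\sqrt{C_2q})$ and let $Z$ be a maximal $t$-separated subset of $B_{3R}$. Then $\#Z\leq Cq^{\nu/2}$, and $B(z,4t)\subset B_{4R}$ for $z\in Z$.

Suppose that $\log T\leq b_l$ on $B_{4R}$ for a part $\cG$. For $H_1,H_2\in\cG$ put
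\[
u_{H_1H_2}=e^{-b_l}T(H_1,H_2).
\]
By Lemma \ref{kernel}, $\Delta\log u_{H_1H_2}\geq-t^{-2}$, so $u_{H_1H_2}\in\cS(B(z,t))$ for all $z\in Z$. The common factor $e^{-b_l}$ does not change the rank, and $u_{HH}=2re^{-b_l}\leq\eta$. Applying Lemma \ref{key} for each $z\in Z$, we split $\cG$ into at most $N_0^{\#Z}$ parts for which
\[
\log T\leq b_l-\log2\leq b_{l+1}\quad\text{on }B_{3R}.
\]
Outside $B_{3R}$ we have $b_{l+1}=b_l$, so $\log T\leq b_{l+1}$ on all of $B_{4R}$. After $4q$ steps there are at most $N_0^{4q\#Z}$ parts.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}}]
It suffices to prove Theorem \ref{thm3}. Indeed, under nonnegative Ricci curvature, Assumption \ref{assumption} holds with $\nu=2n$ and constants depending only on $n$.

Fix $d$, $A$ and a radius $R_*\geq1$, and put $q=\lceil6d\rceil+1$. For the family $\cM_{d,A}$ we have $T\leq2rA^2\rho^{2d}$. Since $4\log4<6$, there is a number $a\geq M_0+2q$, depending on $d,A,R_*$, such that for every integer $k\geq1$,
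\[
\log T\leq a+qk\quad\text{on }B_{4^{2k}R_*}.
\]
Apply Proposition \ref{big} $k$ times, dividing the radius by $4$ each time. This partitions $\cM_{d,A}$ into at most $\exp(Ckq^{\nu/2+1})$ parts for which
\begin{equation}\label{unit}
\log T\leq a\quad\text{on }B_{4^kR_*}.
\end{equation}

One application of Proposition \ref{small}, with a parameter depending only on $a$, now gives $\sigma\leq\frac12$ on $B_{4^{k-1}R_*}$. It multiplies the number of parts by a factor independent of $k$. Since $\sigma\leq\frac12$ implies $H_1\leq2H_2$, this proves the bound for $N_{d,A}(R)$.

To bound the dimension, return to \eqref{unit} and apply Proposition \ref{small} $k$ times with the parameter $q_1=\lceil q^{1/2+1/\nu}\rceil$. As $q_1^\nu\leq Cq^{\nu/2+1}$, the total number of parts is still at most $\exp(Ckq^{\nu/2+1})$. For each part,
\[
\sigma\leq e^a2^{-kq_1}\quad\text{on }B_{R_*}.
\]
So the parts have diameter $O(2^{-kq_1/2})$ in $C^0(B_{R_*})$. By Lemma \ref{elliptic}(2), the same holds for all derivatives on any smaller ball. Letting $k\to\infty$, we see that the upper box dimension is at most
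\[
Cq^{\nu/2+1}/q_1\leq C(1+d)^{\frac{\nu+1}2-\frac1\nu}=:D,
\]
where $C$ is independent of $A$ and $R_*$.

By Lemma \ref{elliptic}, $\cM_{d,A}$ is compact and restriction to any ball is injective. Thus the norms above induce the $C^\infty_{\loc}$ topology on $\cM_{d,A}$, and its covering and Hausdorff dimensions are at most $D$. Both bounds pass to the countable union $\cM_d$ of these compact sets.

It remains to prove assertion (2) of Theorem \ref{thm1}. The argument is of the kind used for attractors by Kukavica-Robinson \cite{KR}. Cover $X$ by countably many coordinate cubes, each relatively compact in a chart with a frame of $E$. Suppose that distinct $H,H'\in\cM_{d,A}$ agree at $x_1,\dots,x_m$. By Lemma \ref{elliptic}(3), for each $i$ there is a real component $f_i$ of some partial derivative of $H-H'$, on a cube $U_i\ni x_i$, such that
\begin{equation}\label{transverse}
f_i(x_i)=0,\qquad|\pa_{j_i}f_i(x_i)|\geq1/l,
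\end{equation}
for some real coordinate direction $j_i$ and some integer $l$. We may take $A$ to be an integer. There are then countably many choices of $A$, $l$, the cubes, the derivatives, the components and the directions. So it suffices to fix one choice and to show that the tuples satisfying \eqref{transverse} for some pair $(H,H')$ form a null set.

Choose $D<D'<m/2$. For small $\epsilon$, cover $\cM_{d,A}\times\cM_{d,A}$ by $O(\epsilon^{-2D'})$ balls of radius $\epsilon$ with centres in this set. Here we use a norm which controls all $f_i$ in $C^1(U_i)$. If $(H,H')$ lies in a ball whose centre gives the functions $f_i^0$, then
\[
x_i\in\{x\in U_i:\ |f_i^0|\leq\epsilon,\ |\pa_{j_i}f_i^0|\geq1/(2l)\}.
\]
By compactness, the second derivatives of the $f_i^0$ are uniformly bounded. Hence $f_i^0$ is monotone, with slope at least $1/(4l)$ in absolute value, on segments of a fixed length through points of this set in the direction $j_i$. By Fubini's theorem the set has measure $O(\epsilon)$. The tuples in question therefore have outer measure $O(\epsilon^{m-2D'})$, which tends to zero.
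\end{proof}

\begin{examp}\label{example}\upshape
Let $K$ be the standard metric on the trivial bundle of rank two over $\C^n$. For a polynomial $f$, put
\[
H_f=\begin{pmatrix}1&f\\0&1\end{pmatrix}^*\begin{pmatrix}1&f\\0&1\end{pmatrix}.
\]
This metric is flat and has determinant one, and $\sigma(H_f,H_g)=2|f-g|^2$. It lies in $\cM_d$ when $\deg f\leq d/2$. So $\dim\cM_d\geq2\binom{n+\lfloor d/2\rfloor}{n}$, and any growth bound faster than polynomial admits all the $H_f$.

Now take $\deg f\leq d/2$ with coefficients in the unit disc, so that $H_f\in\cM_{d,A}$ for a fixed $A$. If $\frac12H_g\leq H_f\leq2H_g$ on $B_R$, the Cauchy estimates show that the coefficient of $z^\alpha$ in $f-g$ is $O(R^{-|\alpha|})$. Hence
\[
\liminf_{R\to\infty}\frac{\log N_{d,A}(R)}{\log R}\geq2\sum_{|\alpha|\leq d/2}|\alpha|\geq c(n)d^{n+1}\quad\text{for }d\geq2.
\]
Thus the exponent in Theorem \ref{thm2} is optimal.
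\end{examp}

\begin{remark}\upshape
The equation enters Propositions \ref{small} and \ref{big} only through the subharmonicity of $\log T$. On a K\"ahler manifold this also holds for $\HE$ metrics on a Higgs bundle, by \cite[Lemma 3.1]{Si}. So Theorem \ref{thm2}, and the bound on the box dimension in the $C^0$ norm on a ball, hold for Higgs bundles as well.
\end{remark}

\section{Mutually bounded Hermitian-Einstein metrics}

In this section $X$ is any connected noncompact Hermitian manifold and $K$ is $\HE$. The operator $\cL$, adjoints and norms are those of $K$.

Up to a factor, $\cL$ is the connection Laplacian on $\End(E)$ plus a derivative along a real vector field. So the usual maximum principle for tensors applies: if $f=f^*$ satisfies $\cL f\geq0$ in $\Omega_j$ and $f\leq0$ on $\pa\Omega_j$, then $f\leq0$ in $\Omega_j$. It follows that the Dirichlet problem is uniquely solvable and that $P_j$ is positive and unital. In particular $P_j$ does not increase the supremum of the operator norm. We also write $P_j$ for the harmonic extension of functions. Then $\tr P_jf=P_j\tr f$, and $|P_jf|\leq P_j|f|$ by Kato's inequality.

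Call a bounded continuous function or endomorphism $f$ \emph{negligible} if $P_j|f|\to0$ pointwise. The negligible endomorphisms form a closed two-sided $*$-ideal $\cI$ in the $C^*$-algebra of bounded continuous endomorphisms. By the maximum principle, a nonnegative subharmonic function that is negligible vanishes. Hence $\cA\cap\cI=0$.

\begin{lemma}\label{algebra}
The space $\cB=\cA\oplus\cI$ is a unital $C^*$-subalgebra. It contains every bounded smooth $f=f^*$ with $\cL f\geq0$. The limit $\Pi=\lim_jP_j$ exists on $\cB$ and is the projection onto $\cA$. With the product $f\cdot g=\Pi(fg)$, the space $\cA$ is a von Neumann algebra and $\Pi$ is a $*$-homomorphism.
\end{lemma}
\begin{proof}
We have $P_jf=f$ for $f\in\cA$ and $P_jf\to0$ for $f\in\cI$. So $\Pi$ exists and is the projection onto $\cA$. It is contractive and both summands are closed, so $\cB$ is closed.

Let $f=f^*$ be bounded and smooth with $\cL f\geq0$. By the maximum principle, $P_jf$ increases to some $\hat f\in\cA$ with $\hat f\geq f$. Then
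\[
P_j|\hat f-f|\leq P_j\tr(\hat f-f)=\tr(\hat f-P_jf)\to0,
\]
so $f\in\cB$. For $f\in\cA$ we have
\[
\cL(f^*f)=\sum_k\big((\nabla_kf)^*\nabla_kf+(\nabla_{\bar k}f)^*\nabla_{\bar k}f\big)\geq0.
\]
Thus $f^*f\in\cB$, and polarization shows that $\cB$ is an algebra. The map $\Pi$ identifies the $C^*$-algebra $\cB/\cI$ isometrically with $\cA$. Finally, $\cA$ is weak-$*$ closed in $L^\infty$ by elliptic regularity. It is therefore a dual space, and hence a von Neumann algebra by Sakai's theorem \cite{Sa}.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm4}}}]
Let $H\in\cM_0$ and $h=K^{-1}H$. By \eqref{matrix} and Lemma \ref{algebra}, $h\in\cB$, and hence $\log h\in\cB$. The element $s=\Pi\log h$ is self-adjoint and $\tr s=\lim_jP_j\tr\log h=0$. So the map in (1) is well defined.

If $H_1$ and $H_2$ give the same $s$, then $\Pi h_1=\Pi e^s=\Pi h_2$, so $h_1^{-1}h_2-\id_E\in\cI$. Then $\sigma(H_1,H_2)$ is negligible, nonnegative and subharmonic. It vanishes, and the map is injective.

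Let $s\in\cH$. The Dirichlet problem for \eqref{HE} is solvable on every compact Hermitian manifold with nonempty boundary, by Donaldson \cite{Do92} and Zhang \cite{Zh}; see also \cite[Proposition 3.4]{WZ}. So there is a $\HE$ metric $Kh_j$ on $\ol\Omega_j$ with $h_j=e^s$ on $\pa\Omega_j$. Since $\tr s=0$, a conformal change that is trivial on the boundary makes $\det h_j=1$. By \eqref{matrix} and the maximum principle,
\[
h_j\leq P_je^s,\qquad h_j^{-1}\leq P_je^{-s}.
\]
By Lemma \ref{elliptic}(1), a subsequence converges to some $h$ with $Kh\in\cM_0$, $h\leq\Pi e^s$ and $h^{-1}\leq\Pi e^{-s}$. Applying $\Pi$, we obtain
\[
\Pi h\leq\Pi e^s,\qquad(\Pi h)^{-1}\leq(\Pi e^s)^{-1}
\]
in the algebra $\cA$. Inversion reverses the order, so $\Pi h=\Pi e^s$, that is, $\Pi\log h=s$. This proves (1).

Now suppose that bounded harmonic functions are constant. For $f\in\cA$, the function $\tr f$ is then a constant $\tau(f)$. Since $\tau(\Pi f)=\lim_jP_j\tr f$ for $f\in\cB$, the functional $\tau$ is a trace on $\cA$. It is faithful, because positive elements of $\cA$ are pointwise nonnegative, and $\tau(\id_E)=r$.

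Note that a nonnegative negligible function has infimum zero. If $f_1,\dots,f_m\in\cA$ are orthonormal for $\tau$, then $\sum_{i,j}|\tr(f_i^*f_j)-\delta_{ij}|$ is negligible. So the $f_i$ are linearly independent at some point, and $m\leq r^2$. Hence $\cA\cong\bigoplus_iM_{m_i}(\C)$ and $\tau=\sum_ir_i\tr$ with $r_i>0$. If $p$ is a projection in $\cA$, then the pointwise expression $p^2-p$ is negligible, so it is arbitrarily small at suitable points. Hence $\tau(p)$ is an integer. The $r_i$ are therefore integers, and $\sum_im_ir_i=r$.

By (1), the map $H\mapsto a=\Pi(K^{-1}H)$ is a bijection from $\cM_0$ onto the positive invertible elements of $\cA$ with $\tau(\log a)=0$. This is the symmetric space in the statement. For $H_1,H_2\in\cM_0$, the function
\[
u=|\log(H_1^{-1}H_2)|^2_{H_1}=\tr\log^2(h_1^{-1/2}h_2h_1^{-1/2})
\]
is bounded and subharmonic by Lemma \ref{kernel}. Its least harmonic majorant $\lim_jP_ju$ is constant, so it equals $\sup_Xu$. Since $\Pi$ is a homomorphism,
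\[
\sup_Xu=\tau\big(\log^2(a_1^{-1/2}a_2a_1^{-1/2})\big).
\]
The right side is the squared distance in the symmetric space.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{cor}}}]
The first assertion is immediate from Theorem \ref{thm4}. The metric $Kh\in\cM_0$ has the same Chern connection as $K$ exactly when $h$ is parallel, and then $\Pi\log h=\log h$ is parallel. Conversely, if $s\in\cH$ is parallel, then $Ke^s$ lies in $\cM_0$ and corresponds to $s$. This proves the second assertion.

Let $K$ be the metric of a finite energy $SU(r)$ instanton on $\C^2$. By Uhlenbeck's theorem \cite{Uh}, the connection extends smoothly to $S^4$. So outside a compact set there is a unitary frame in which the connection form and its first derivatives are $O(\rho^{-3})$. Given a constant Hermitian matrix $a$, choose a self-adjoint endomorphism $f$ equal to $a$ in this frame near infinity. Then $|\cL f|\leq C\rho^{-3}$.

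The function $\phi=(1+|z|^2)^{-1/2}$ satisfies $\Delta\phi\leq-\phi^3$. By the maximum principle, $|f-P_jf|\leq C'\phi$ with $C'$ independent of $j$. A subsequence of $P_jf$ therefore converges to an element of $\cA$ that tends to $a$ at infinity. Hence $\dim_\C\cA=r^2$, which forces $\cA\cong M_r(\C)$ and $\cM_0\cong SL_r(\C)/SU(r)$. If all elements of $\cH$ are parallel, then the curvature is central. Being trace-free, it vanishes.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem{Ba} S. Bando, \emph{Einstein-Hermitian metrics on non-compact K\"ahler manifolds}, in: Einstein metrics and Yang-Mills connections, Dekker, 1993, 27--33.
\bibitem{BH} Y. Benoist and D. Hulin, \emph{Bounded harmonic maps}, arXiv:2303.16673.
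\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. 24 (1977), 156--209.
\bibitem{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997), 725--747.
\bibitem{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Weyl type bounds for harmonic functions}, Invent. Math. 131 (1998), 257--298.
\bibitem{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.
\bibitem{Do84} S. K. Donaldson, \emph{Instantons and geometric invariant theory}, Comm. Math. Phys. 93 (1984), 453--460.
\bibitem{Do85} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.
\bibitem{Do92} S. K. Donaldson, \emph{Boundary value problems for Yang-Mills fields}, J. Geom. Phys. 8 (1992), 89--122.
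\bibitem{HWZ} C. He, D. Wu and X. Zhang, \emph{Difference estimates for Chern connections on holomorphic vector bundles}, arXiv:2611.30103.
\bibitem{Iz} M. Izumi, \emph{Non-commutative Poisson boundaries and compact quantum group actions}, Adv. Math. 169 (2002), 1--57.
\bibitem{KR} I. Kukavica and J. C. Robinson, \emph{Distinguishing smooth functions by a finite number of point values, and a version of the Takens embedding theorem}, Physica D 196 (2004), 45--66.
\bibitem{La} O. A. Ladyzhenskaya, \emph{Attractors for semigroups and evolution equations}, Cambridge University Press, 1991.
\bibitem{Li} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997), 35--44.
\bibitem{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980), 205--239.
\bibitem{MiS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb{R}^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.
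\bibitem{Mo} T. Mochizuki, \emph{Kobayashi-Hitchin correspondence for analytically stable bundles}, Trans. Amer. Math. Soc. 373 (2020), 551--596.
\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.
\bibitem{NR} L. Ni and H. Ren, \emph{Hermitian-Einstein metrics for vector bundles on complete K\"ahler manifolds}, Trans. Amer. Math. Soc. 353 (2001), 441--456.
\bibitem{Sa} S. Sakai, \emph{$C^*$-algebras and $W^*$-algebras}, Springer, 1971.
\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.
\bibitem{Si} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.
\bibitem{Uh} K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Comm. Math. Phys. 83 (1982), 11--29.
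\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.
\bibitem{Wa} H. Wang, \emph{A dimension estimate for polynomial growth holomorphic functions}, arXiv:2610.16174.
\bibitem{WZ} D. Wu and X. Zhang, \emph{Hermitian-Einstein equations on noncompact manifolds}, arXiv:2406.11449.
\bibitem{Ya} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.
\bibitem{Zh} X. Zhang, \emph{Hermitian-Einstein metrics on holomorphic vector bundles over Hermitian manifolds}, J. Geom. Phys. 53 (2005), 315--335.
\end{thebibliography}
\end{document}
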